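\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Upper Critical Dimension for Directed Branched Polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Imbrie's dimensional reduction identifies the generating function of directed branched polymers (DBP) in $D+1$ dimensions with the density of a repulsive gas at negative activity in $D$ dimensions. We determine its singularity above six dimensions: the total weight of $N$-vertex polymers is asymptotic to $Az_c^{-N}N^{-3/2}$, and the transverse correlation length diverges like $(z_c-z)^{-1/4}$. The first statement holds for every continuum model once $D$ exceeds an absolute constant, for weak repulsion whenever $D>6$, and for nearest-neighbor exclusion on $\mathbb Z^D$ with $D$ large. The second holds in the same cases if the interaction has a finite second moment. Conversely, no model with $D\le 6$ has both properties.
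\end{abstract}

\noindent
A repulsive gas has a singularity at negative activity, which limits the convergence of its Mayer series. This singularity is believed to belong to the Yang-Lee class \cite{LF95}, whose predicted upper critical dimension is six \cite{F78}. Brydges and Imbrie showed that it governs branched polymers in two more dimensions \cite{BI}, and Imbrie showed that it governs DBP in one more dimension. His theorem \cite{I04} states that
\begin{equation}\label{red}
Z_{\rm DBP}(z)=\sum_N d_Nz^N=-\rho_{\rm HC}(-z)
\end{equation}
whenever the series converges absolutely, where $\rho_{\rm HC}$ is the density of the gas. It equates the exponents of the two models, provided that they exist. Their values are known for solvable gases in $D=1,2$, such as hard rods and hard hexagons \cite{B,D83}. We know of no proof that they exist for a model with $D\ge3$.

In this letter we compute the singularity of both sides of (\ref{red}) for a large class of models with $D>6$. The counting exponent, the Yang-Lee edge exponent and the transverse correlation length exponent are
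\[
\theta(D+1)=\tfrac32,\qquad \sigma(D)=\tfrac12,\qquad \nu_\perp(D+1)=\tfrac14,
\]
as predicted in \cite{F78,DL82,C82}. We also prove that this behavior is impossible for $D\le6$, the borderline dimension included. For weak repulsion, mean-field behavior therefore occurs exactly when $D+1>7$.

The closest earlier results concern undirected lattice trees and animals above eight dimensions, due to Hara and Slade \cite{HS90,HS92}; see also \cite{FH,DMPS}. No exact reduction to a gas is known for those models, and the results do not transfer to (\ref{red}). Our starting point is a recursion for the density of the kind used by Meeron \cite{M70}, Weitz \cite{W06}, and Michelen and Perkins \cite{MP}. We show that at negative activity it produces a self-repelling walk with a pair interaction, which is bounded by the walk's own two-point function. Helmuth's loop-weighted walk \cite{H16} has a related structure. We then use the lace expansion of Brydges and Spencer \cite{BS85}, with the trigonometric bootstrap described in \cite{S06}. Our converse is in the tradition of the exponent inequalities for lattice trees \cite{BFG,HT87}. The idea of gaining a logarithm at the critical dimension from intersections on many scales appears in \cite{AD21}.

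We use the models of \cite{I04}. Let $S$ be $\mathbb R^D$ or $\mathbb Z^D$. A model is given by a weight $U(t,x)=U(t,-x)\ge0$ on $\mathbb R_+\times S$ which tends to $1$ at infinity, and whose $t$-derivative $V$ is nonnegative and integrable. Then
\[
d_N=\frac1{(N-1)!}\sum_{\mathcal T}\int\prod_{ij\in\mathcal T}V(t_j-t_i,x_j-x_i)\prod_{ij\notin\mathcal T}U(|t_j-t_i|,x_j-x_i)\prod_{j\ge2}dt_j\,dx_j .
\]
The sum is over trees on $\{1,\dots,N\}$ with root $1$ at the origin, and $t_j\ge t_i$ when $j$ is a child of $i$. The gas in (\ref{red}) has pair Boltzmann factor $U(0,x)$. Since both series converge near $0$, their coefficients agree, and $d_N$ depends only on
\[
f(x)=1-U(0,x).
\]
This function is even and integrable, with $0\le f\le1$. Our results hold for the gas with any such $f$ for which $b=\int f>0$.

Write $\rho=Z_{\rm DBP}$, and let $z_c$ be its radius of convergence. The classical bounds are $1/e\le bz_c\le1$ \cite{G62,P63}. Put $z=z_ce^{-r}$. Let $-\rho G(x)$ be the truncated density-density correlation of the gas at activity $-z$, including its diagonal term. By \cite{I04}, $\rho G$ is the DBP two-point function integrated over time. Define
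\[
\chi=\int G=\frac{z\rho'}{\rho},\qquad \xi(r)^2=\frac1\chi\int|x|^2G(x)\,dx .
\]
Finally, let $\phi_k(x)=1-\cos k\cdot x$ and
\[
\psi(k)=\frac1b\int\phi_kf,\qquad \beta=b\int\frac{|1-\psi(k)|^3}{\psi(k)^3}\,\frac{dk}{(2\pi)^D},
\]
where $k$ ranges over $\mathbb R^D$ or $[-\pi,\pi]^D$.

\begin{theorem}\label{main}
There is an absolute constant $\beta_0>0$ such that, if $\beta\le\beta_0$,
\[
d_N\sim A\,z_c^{-N}N^{-3/2},\qquad bz_c=\frac{1+O(\sqrt\beta)}e,\qquad bA=\frac{1+O(\sqrt\beta)}{\sqrt{2\pi}} .
\]
In particular, the convergence condition for (\ref{red}) is exactly $|z|\le z_c$. For $0<r\le1$,
\[
\hat G(k)\asymp\frac1{\sqrt r+\psi(k)},\qquad \xi(r)^2\asymp\frac1{b\sqrt r}\int|x|^2f ,
\]
the latter provided that the integral is finite. All implied constants are absolute.
\end{theorem}

\begin{theorem}\label{conv}
Every model satisfies $\chi\ge(2r)^{-1/2}$. If $d_N=O(z_c^{-N}N^{-3/2})$, then
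\begin{equation}\label{sum}
\sum_{m\ge0}\frac{8^m}{(1+\xi(4^{-m}))^D}<\infty .
\end{equation}
Hence no model with $D\le6$ satisfies both $d_N=O(z_c^{-N}N^{-3/2})$ and $\xi=O(r^{-1/4})$. If $D\le3$ and $f$ has bounded support, then $N^{3/2}z_c^Nd_N$ is unbounded.
\end{theorem}

Before turning to the proofs, we check the hypothesis of Theorem \ref{main}. In the continuum it needs no information about the shape of $f$. For $q\ge2$ and $p=q/(q-1)$, Beckner's inequality \cite{Be75} states that
\[
\int|\hat f|^q\frac{dk}{(2\pi)^D}\le a_q^{D/2}\|f\|_p^q,\qquad a_q=\frac{p^{q-1}}q .
\]
Here $a_3=\frac34$ and $a_q\le e/q$, while $\|f\|_p^q\le\|f\|_\infty b^{q-1}$. Expanding $\psi^{-3}\le(1-|\hat f|/b)^{-3}$, we get for $D\ge7$
\begin{equation}\label{beck}
\beta\le\|f\|_\infty\sum_{q\ge3}\binom{q-1}2a_q^{D/2}\le C\|f\|_\infty\left(\tfrac34\right)^{D/2},
\end{equation}
with $C$ absolute. So there is an absolute $D_0$ such that Theorem \ref{main} applies to \emph{every} model on $\mathbb R^D$ with $D\ge D_0$. This includes the hard spheres, diamonds and double cones of \cite{I04}. It also applies for all $D\ge7$ when $\|f\|_\infty$ is below an absolute constant. By the main identity of \cite{BI}, the $N$th coefficient of the generating function for undirected hard-sphere polymers in $\mathbb R^{D+2}$ is $(2\pi)^{N-1}d_N/N$. These polymers therefore have counting exponent $\frac52$ for $D\ge D_0$.

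On $\mathbb Z^D$, nearest-neighbor exclusion corresponds to $f=1_{|x|\le1}$. Let $X=D^{-1}\sum_j\cos k_j$ with $k$ uniformly distributed, so that $b=2D+1$ and $\psi=2D(1-X)/b$. Independence gives $\mathbb E(1-\psi)^6\le CD^{-3}$. The moment $\mathbb E(1-X)^{-6}$ is finite for $D=13$, and is nonincreasing in $D$ by Jensen's inequality. By Cauchy-Schwarz, $\beta\le CD^{-1/2}$ for $D\ge13$. Next, if the support of $f$ generates $\mathbb Z^D$, then $\psi\ge c|k|^2$, so $\beta<\infty$ for $D\ge7$. Replacing $f$ by $\epsilon f$ multiplies $\beta$ by $\epsilon$, so weak lattice repulsion is covered for all $D\ge7$.

\medskip
Both theorems rest on a walk representation, which we derive first. Divide the measure on $S$ by $b$ and multiply the dual measure by $b$. This replaces $z$ by $bz$ and $\rho$ by $b\rho$, and it lets us assume $\int f=1$. A dot denotes $z\,d/dz$. We write $F\ll F'$ if $F'-F$ has nonnegative Taylor coefficients in $z$. For now all identities are between formal power series.

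For a finite multiset $\omega=\{y_1,\dots,y_N\}$, let $\varphi(\omega)$ be $(-1)^{N-1}$ times the sum of $\prod_{ij}(-f(y_i-y_j))$ over connected graphs on $\{1,\dots,N\}$. It is well known that $0\le\varphi\le\sum_{\mathcal T}\prod_{ij\in\mathcal T}f(y_i-y_j)$; see \cite{SS05}. Define
\[
\mu(F)=\sum_{N\ge1}\frac{z^N}{N!}\int\varphi(\omega)F(\omega)\,dy_1\cdots dy_N .
\]
Let $|\omega|=N$, and let $\omega(\Delta)$ count the points in $\Delta$. Mayer's expansion says that $\mu(\omega(dx))=\rho\,dx$ and $\mu(\omega(dx)\omega(dy))=\rho G(y-x)\,dx\,dy$. Put
\[
q^\omega=\prod_{y\in\omega}q(y),\qquad h_g(\omega)=1-(1-g)^\omega,\qquad f_x=f(\cdot-x).
\]
Deleting a vertex from a connected graph leaves components, each joined to that vertex by at least one edge. Therefore, for bounded $q$ and integrable $F$,
\begin{equation}\label{palm}
\mu\Big(\sum_{y\in\omega}F(y)q^{\omega\setminus y}\Big)=z\int F(x)\exp\mu(q^\omega h_{f_x})\,dx .
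\end{equation}
It follows that $\rho=ze^{\mu(h_f)}$. Varying $q$ shows that $G=\delta+\tau$, where $\tau(x)dx=\mu(h_f\,\omega(dx))$ is even.

Let $g$ be integrable with $0\le g\le1$. Writing $h_g=\int_0^1\partial_sh_{sg}\,ds$ and applying (\ref{palm}) gives
\begin{equation}\label{rec}
\mu(q^\omega h_g)=\int_0^1ds\int dx\;z\,g(x)q(x)\exp\mu\big((q(1-sg))^\omega h_{f_x}\big).
\end{equation}

To iterate this, define a \emph{walk} $v$ of length $|v|=n$ to be a sequence of steps $(s_{i-1},x_i)\in[0,1]\times S$, $1\le i\le n$, with $x_0=0$. Let $x_v$ be its endpoint and $v_i$ its initial segment of length $i$. The symbol $\int dv$ includes a sum over $n\ge0$. Put $g_j=f_{x_j}$ for $j\ge1$, and $g_0=f$ unless another choice is stated. Define
\begin{gather*}
q_i=\prod_{j<i}(1-s_jg_j),\qquad Y_i=q_i^\omega h_{g_i},\\
W_i=z\,g_{i-1}(x_i)\,q_{i-1}(x_i)\,e^{\mu(Y_i)},\qquad W(v)=\prod_{i=1}^nW_i .
\end{gather*}
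If $u$ continues $v$, let $W(u|v)$ be the product of the weights of the new steps. Equation (\ref{rec}) now reads
\begin{equation}\label{rec2}
\mu(Y_i)=\int W_{i+1}\,ds_i\,dx_{i+1}.
\end{equation}
Replace $q$ by $qe^{\epsilon1_\Delta}$ in (\ref{rec}), differentiate at $\epsilon=0$, and iterate. Each step carries a factor $z$, so the iteration terminates at each order. The result is
\begin{equation}\label{walk}
\mu\big(Y_{|v|}\,\omega(\Delta)\big)=\int_{|u|\ge1}W(u|v)\,1(x_{vu}\in\Delta)\,du .
\end{equation}
In particular $\tau=\sum_{n\ge1}\tau_n$, where $\tau_n(x)$ is the weight of $n$-step walks ending at $x$. Also
\begin{equation}\label{chiv}
\chi_v:=\int W(u|v)\,du=1+\mu(|\omega|Y_{|v|})\ll\chi,\qquad \dot W_i=\chi_{v_i}W_i .
\end{equation}

The weight $W$ is a product of pair interactions. Let $\tilde h_j=h_{s_jg_j}$, and for $0\le j<i$ put
\begin{gather*}
w_{ji}=\mu\Big(h_{g_i}\tilde h_j\prod_{j<l<i}(1-\tilde h_l)\Big),\qquad a_{ji}=s_jg_j(x_i)\,1(j\le i-2),\\
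1-P_{ji}=(1-a_{ji})e^{-w_{ji}} .
\end{gather*}
Since $q_i^\omega=\prod_{j<i}(1-\tilde h_j)$, telescoping gives $\mu(Y_i)=\mu(h_{g_i})-\sum_{j<i}w_{ji}$. Hence
\begin{equation}\label{pair}
W_i=\rho\,g_{i-1}(x_i)\prod_{j<i}(1-P_{ji}).
\end{equation}
By translation invariance, $P_{ji}$ depends only on the increments and $s$-variables of steps $j+1,\dots,i$.

\begin{lemma}\label{pos}
Fix a walk and $i\ge1$. For $J\subset\{0,\dots,i-1\}$, let $\rho_J=\rho\prod_{j\in J}(1-P_{ji})$. Then $\rho_J\gg0$, its coefficients decrease as $J$ grows, and $\dot\rho_J\ll\chi\rho_J$. For $j<i$ with $j\notin J$,
\begin{gather*}
0\ll\rho_JP_{ji}\ll\rho_J\,[a_{ji}+(g_j*\tau)(x_i)]\ll\rho_J\,(g_j*G)(x_i),\\
(\rho_JP_{ji})^{\textstyle\cdot}\ll\chi\rho_JP_{ji}+\rho_J\,(g_j*\dot\tau)(x_i).
\end{gather*}
\end{lemma}

\begin{proof}
By the telescoping identity, $\rho_J=z\,e^{\mu(F_J)}\prod_{j\in J}(1-a_{ji})$, where $0\le F_J\le h_{g_i}$ and $F_J$ decreases with $J$. This gives the first assertions. Next,
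\[
\rho_JP_{ji}=(\rho_Je^{-w_{ji}})\,(e^{w_{ji}}-1+a_{ji}),
\]
and the first factor has the same form as $\rho_J$. Now use $e^w-1+a\ll e^w(w+a)$. Finally, $\tilde h_j\le\sum_{y\in\omega}g_j(y)$ gives $w_{ji}\ll(g_j*\tau)(x_i)$.
\end{proof}

Thus we may cut a walk into pieces and discard the interactions between them. With $H=f*G$ we obtain $\tau_{n+m}\ll\tau_n*\tau_m$ and
\begin{equation}\label{basic}
\tau\ll\rho H,\qquad \sum_nn\tau_n\ll\tau*G,\qquad \dot\tau\ll\chi\,\tau*G,\qquad \dot\chi\ll\chi^3 .
\end{equation}
The series $\chi$ has radius of convergence $z_c$, because $z\chi\ll\dot\rho$ and $\chi=1+\mu(h_f)^{\textstyle\cdot}$. Its Taylor polynomials $p$ satisfy $\dot p\le p^3$ for all $z>0$, and they tend to infinity at any $z'>z_c$. Integrating from $z$ to $z'$ and letting $z'\downarrow z_c$ gives
\begin{equation}\label{low}
\chi\ge(2r)^{-1/2},
\end{equation}
which is the first assertion of Theorem \ref{conv}.

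\medskip
We now prove Theorem \ref{main}. In this proof $C$ and $c$ denote positive absolute constants.

We need the following algebraic identity from \cite{BS85}; see \cite[Chapter 3]{S06}. For arbitrary $P_{ji}$, the products $K[m,n]=\prod_{m\le j<i\le n}(1-P_{ji})$ satisfy
\[
K[0,n]=K[1,n]+\sum_{m=1}^nK[m,n]\sum_L\prod_{ji\in L}(-P_{ji})\prod_{ji\in\mathcal C(L)}(1-P_{ji}).
\]
Here a \emph{lace} $L$ is either the single pair $0m$ (the case $M=0$), or a set of $M+1$ pairs $j_li_l$ with
\[
0=j_0<j_1<i_0\le j_2<i_1\le\dots\le j_M<i_{M-1}<i_M=m .
\]
The set $\mathcal C(L)$ consists of pairs in $[0,m]$ which are not in $L$. It contains all such pairs that lie within one of the $2M+1$ intervals cut out by the endpoints of $L$. Inserting this in (\ref{walk}) and (\ref{pair}), with $g_0=g$, we find
\begin{equation}\label{oz}
\mu(h_g\,\omega(dx))=\big((\rho g+\Pi^g)*G\big)(x)\,dx,\qquad \Pi^g=\sum_{M\ge0}(-1)^{M+1}\Pi^g_M ,
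\end{equation}
where $\Pi^g_M$ collects the laces with $M+1$ pairs. We omit the superscript when $g=f$, in which case $\Pi$ is even.

At most one pair of a lace ends at any given $i$. So Lemma \ref{pos} applies at each vertex, and $\Pi^g_M\gg0$. For $M=0$, separating the cases $m=1$ and $m\ge2$,
\begin{equation}\label{m0}
\Pi_0\ll\rho f\cdot(f*\tau)+\rho(f*\tau)\cdot H\ll2\rho^2H\cdot(f*H).
\end{equation}
For $M\ge1$, put $y_l=x_{j_l}$ and $y_l'=x_{i_{l-1}}$. Each pair of the lace is bounded by $H$, each necessarily nonempty piece of the walk by $\rho H$, and each other piece by $G$. This gives the ladder
\begin{align}
\Pi_M(x)\ll\rho^{M+2}\int&H(y_1)H(y_1')\prod_{l=1}^{M-1}H(y'_{l+1}-y_l)\,G(y_{l+1}-y_l')\nonumber\\
&\times H(x-y_M)H(x-y_M')\prod_{l=1}^MH(y_l'-y_l)\,dy_l\,dy_l' .\label{ladder}
\end{align}
We call the factors $H(y_l'-y_l)$ \emph{rungs}. The other lines form $M+1$ \emph{blocks} of two, numbered from $0$ to $M$. Define
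\[
B=H*G,\qquad \kappa_0=f,\qquad \kappa_{l+1}=H\cdot(B*\kappa_l).
\]
Take the rung displacements as integration variables. Each inner block then integrates to $B$, and each end block to $H*H=B*f$. All these functions are even. So the integral over $x$ of the ladder, without its powers of $\rho$, equals
\begin{equation}\label{block}
\int\kappa_l\cdot(B*\kappa_{M-l})\qquad\text{for any }0\le l\le M,
\end{equation}
and the displayed $B$ comes from block $l$.

For $0\le z<z_c$ define
\[
T=\|f^{*3}*G^{*3}\|_\infty,\qquad T'=\sup_{k:\,\psi(k)>0}\frac{\|f^{*3}*G*(\phi_k\tau)\|_\infty}{\psi(k)} .
\]

\begin{lemma}\label{diag}
There is an absolute $\epsilon_0>0$ such that, if $\rho\le3$ and $T,T'\le\epsilon\le\epsilon_0$, then
\[
\sum_M\int\Pi_M\le C\rho\sqrt\epsilon,\qquad \sum_M\int\phi_k\Pi_M\le C\sqrt\epsilon\,\psi(k).
\]
\end{lemma}

\begin{proof}
From $\tau\le3f*G$ we get $G*G\le\delta+6B$ and $G^{*3}\le\delta+9f*G^{*3}$. Using the latter twice, together with $f\le1$, gives
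\[
H\le B\le B*G\le C,\qquad B*H\le C .
\]
The former gives $B*H\le f*H+6T$. Since $\int H\cdot(f*H)\le T$, we deduce that $B*(H\cdot(B*H))\le C\epsilon$. This says that $\|\kappa_{l+2}\|_1\le C\epsilon\|\kappa_l\|_1$. Also $\|\kappa_0\|_1=1$ and $\|\kappa_1\|_1\le T$, so
\begin{equation}\label{kap}
\|\kappa_l\|_1\le(C\epsilon)^{l/2},\qquad \|\kappa_{l+1}\|_\infty\le C(C\epsilon)^{l/2}.
\end{equation}
The first bound now follows from (\ref{m0}) and (\ref{block}).

For the second, drop the argument $k$, and recall that $\phi(\sum_{i\le n}y_i)\le n\sum_{i\le n}\phi(y_i)$. In particular
\begin{equation}\label{split}
\tfrac13\phi\tau\le\phi H\le2(\phi f)*G+2f*(\phi\tau).
\end{equation}
Applying this twice, with $\int\phi f=\psi$ and $T'\le\epsilon$, gives $H*(\phi\tau)\le C\psi$. Then (\ref{split}) also gives
\[
(\phi H)*G\le2\phi f+C\psi,\qquad (\phi H)*H\le C\psi .
\]
For $M\ge1$ there is a path from $0$ to $x$ in (\ref{ladder}) that uses one line from each block and no rungs. Distribute $\phi(x)$ over this path, at the cost of a factor $M+1$. A weighted end block contributes at most $C\psi\|\kappa_M\|_1$. A weighted inner block, which occurs only for $M\ge2$, contributes at most
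\[
C\psi\,\|\kappa_l\|_1\big(\|\kappa_{M-l}\|_\infty+\|\kappa_{M-l}\|_1\big)\le C\psi\,(C\epsilon)^{(M-1)/2}.
\]
The sum over $M\ge1$ is therefore at most $C\sqrt\epsilon\,\psi$.

For $M=0$, (\ref{split}) and $f*B\le f*f+6T$ give
\[
\int\phi H\cdot(f*H)\le2\int\phi f\cdot(f*f)+C\epsilon\psi .
\]
We have $\phi\cdot(f*f)\le4(\phi f)*f\le4\psi$ pointwise. By Cauchy-Schwarz,
\[
\Big(\int\phi f\cdot(f*f)\Big)^2\le\int\phi f\ \int f\phi\cdot(f*f)^2\le\psi\cdot4\psi T .\qedhere
\]
\end{proof}

\begin{lemma}\label{boot}
If $\beta$ is small enough, then for all $0\le z<z_c$ we have $\rho\le2$, $T+T'\le C\beta$ and $\hat G(k)\asymp(\chi^{-1}+\psi(k))^{-1}$.
\end{lemma}

\begin{proof}
Suppose first that $\rho\le3$ and $T,T'\le\epsilon_0$. Put $\Gamma=\rho f+\Pi$. By (\ref{oz}), $\hat G=(1-\hat\Gamma)^{-1}$, so
\begin{equation}\label{inv}
\frac1\chi=1-\rho-\int\Pi,\qquad \frac1{\hat G(k)}=\frac1\chi+\rho\psi(k)+\int\phi_k\Pi .
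\end{equation}
Take $\epsilon_0$ small. Then Lemma \ref{diag} gives $\rho\le2$ and $\chi^{-1}+\rho\ge\frac12$. Since $\psi\le2$, it follows that $\chi^{-1}+\rho\psi\ge\psi/4$. This dominates the last term of (\ref{inv}), and proves the estimate for $\hat G$. Hence $T\le\int|\hat f|^3\hat G^3\le C\beta$.

To bound $T'$, write $G_0=\hat G(k')$ and $G_\pm=\hat G(k'\pm k)$. Then $G_\pm^{-1}=G_0^{-1}+I_1\pm I_2$, where
\[
I_1=\int\Gamma\,\phi_k\cos(k'\cdot x),\qquad I_2=\int\Gamma\sin(k\cdot x)\sin(k'\cdot x).
\]
Lemma \ref{diag} and Cauchy-Schwarz give $|I_1|\le C\psi(k)$ and $I_2^2\le C\psi(k)\psi(k')$. Direct algebra gives
\[
\widehat{\phi_k\tau}(k')=G_0-\tfrac12(G_++G_-)=\tfrac12I_1G_0(G_++G_-)-I_2^2G_0G_+G_- .
\]
Since $\psi(k')G_0\le C$, we get $G_0|\widehat{\phi_k\tau}|\le C\psi(k)(G_0^3+G_+^3+G_-^3)$. Now $\hat G\le C/\psi\le C(1+|\hat f|/\psi)$, and also $|\hat f|\le1$ and $\int|\hat f|^3\le8\beta$. Multiplying by $|\hat f(k')|^3$ and integrating, we obtain $T'\le C\beta$.

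For small $\beta$ the assumed bounds have been strictly improved. They hold at $z=0$, where $\rho=T'=0$ and $T\le8\beta$. So it remains to check continuity on $[0,z_c)$, which is clear for $\rho$ and $T$. For $T'$, distribute $\phi_k$ over the steps of the walk and cut on both sides of the weighted step. This gives $\int\phi_k\tau\ll3\psi(k)\rho\chi^3$. Hence $\phi_k\tau/\psi(k)$ is continuous in $L^1$, uniformly in $k$, and $T'$ is continuous.
\end{proof}

From now on we take $\epsilon=C\beta$. By monotone convergence, our bounds on series with nonnegative coefficients extend to $z=z_c$. Put $\bar\Pi=\int\Pi$.

\begin{lemma}\label{der}
There is a series $E\gg0$ with $E(z_c)\le C\sqrt\beta$ such that $\sum_M\int\dot\Pi_M\ll\chi E$. Moreover, $\dot{\bar\Pi}/\chi$ has a limit as $z\uparrow z_c$.
\end{lemma}

\begin{proof}
Differentiate the term belonging to a given lace and $m$-step walk. By Lemma \ref{pos} and (\ref{basic}), the derivative is bounded by $m\chi$ times the term, plus terms in which one pair of the lace is bounded by $\chi f*\tau*G$. The length $m$ is the sum of the lengths of the pieces, and $\sum n\tau_n\ll\tau*G$.

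For $M=0$, using $m\le2(m-1)$ when $m\ge2$, we get $\dot\Pi_0\ll C\chi\rho^2H\cdot(f*B)$. Here $\int H\cdot(f*B)\le T$.

For $M\ge1$ we get $\chi$ times a sum of $3M+2$ ladders, each having one line convolved with $G$. If this line is in a block, then $B$ is replaced by $B*G\le C$ in (\ref{block}), and the integral is at most $C(C\beta)^{M/2}$. If it is rung $l$, the inequalities of H\"older and Young bound the integral by
\[
\int(B*\kappa_{l-1})\,B\,(B*\kappa_{M-l})\le\|B\|_3^3\,(C\beta)^{(M-1)/2}.
\]
For $M=1$ we use instead the bound $\|B\|_3\|B*f\|_3^2$. By Hausdorff-Young, $\|B*f\|_3\le(\int|\hat f|^3\hat G^3)^{2/3}\le C\beta^{2/3}$. Also $\|B\|_3\le\|f\|_3+6\|B*f\|_3\le C$. Summing over $M$ proves the first assertion.

Next let $1-g$ be a product of $p$ factors of the form $1-sf_y$, so that $g$ is at most a sum of $p$ translates of $f$. In the diagrams for $\Pi^g$, each of the two lines at the origin is replaced by at most $p$ translates of $H$. Hence $\int\Pi^g_M\le Cp^2(C\beta)^{M/2}$ at $z_c$. By (\ref{oz}),
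\[
\mu(|\omega|h_g)/\chi=\rho\int g+\int\Pi^g
\]
converges as $z\uparrow z_c$.

The integrand defining $w_{ji}$ is a linear combination of four functions $h_g$ of this kind. So $\dot w_{ji}/\chi$ converges. The quantities $w_{ji}$ and $\dot\rho/\chi=\rho$ also have finite limits. Thus, for each lace and walk, the derivative of the corresponding term divided by $\chi$ converges. The first part of the proof bounded these ratios term by term by nonnegative series, whose total at $z_c$ is at most $E(z_c)$. Dominated convergence finishes the proof.
\end{proof}

By (\ref{low}) and (\ref{inv}), $\rho_c:=\rho(z_c)=1+O(\sqrt\beta)$, and
\[
\frac d{dr}\chi^{-2}=2\big(\rho+\dot{\bar\Pi}/\chi\big)\longrightarrow2\lambda\quad(r\downarrow0),\qquad \lambda=1+O(\sqrt\beta).
\]
For $r\le1$ we have $\rho\ge z\ge e^{-2}$. Therefore
\begin{equation}\label{real}
\chi\asymp r^{-1/2}\quad(0<r\le1),\qquad \chi\sim(2\lambda r)^{-1/2}\quad(r\downarrow0).
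\end{equation}
With Lemma \ref{boot}, this gives the stated estimate for $\hat G$. Next, (\ref{inv}) gives
\[
\int\phi_kG=\chi\,\hat G(k)\,\big(\rho+O(\sqrt\beta)\big)\psi(k).
\]
Divide by $|k|^2$ and let $k\to0$ along each axis, using Fatou's lemma to see that $G$ has a finite second moment. This gives the estimate for $\xi$. Finally,
\[
\frac d{d\rho}\log\frac z\rho=\frac{\chi^{-1}-1}\rho=-1-\frac{\bar\Pi}\rho=-1+O(\sqrt\beta),
\]
so $z_c=e^{-1}(1+O(\sqrt\beta))$.

It remains to extract the coefficients. Write $\rho=\sum\rho_ne^{-nr}$ and $\bar\Pi=\sum p_ne^{-nr}$, so that $\rho_n=d_nz_c^n$, and allow $r$ to be complex. Evaluating $\dot\rho=\rho\chi$ and $\chi E$ at $r=1/m$ gives
\[
\sum_{n\le m}n\rho_n\le C\sqrt m,\qquad \sum_{n\le m}n|p_n|\le C\sqrt{\beta m}.
\]
For ${\rm Re}\,r\ge0$ we have $|1-e^{-nr}|\le\min(2,n|r|)$. Summation over dyadic intervals gives
\begin{equation}\label{hold}
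\sum_n\rho_n|1-e^{-nr}|\le C\sqrt{|r|},\qquad \sum_n|p_n||1-e^{-nr}|\le C\sqrt{\beta|r|}.
\end{equation}

For a matching lower bound, evaluate $\dot\rho$ at $r=R/m$, where $m\ge R$. By (\ref{real}) the total is at least $c\sqrt{m/R}$. The terms $n>m$ contribute at most $Ce^{-R/2}\sqrt{m/R}$, and the terms $n<\eta m$ at most $C\sqrt{\eta m}$. So for suitable absolute $R$ and $\eta$,
\[
\sum_{\eta m\le n\le m}\rho_n\ge c\,m^{-1/2}.
\]
Take $m=1/|r|$ when $|r|\le1/R$, and use only $\rho_1=z_c\ge1/e$ otherwise. We obtain
\[
{\rm Re}\sum_n\rho_n(1-e^{-nr})\ge c\sqrt{|r|}\qquad(0<{\rm Re}\,r\le1,\ |{\rm Im}\,r|\le\pi).
\]
Since $\chi^{-1}=\sum(\rho_n+p_n)(1-e^{-nr})$ and $\beta$ is small, it follows that $|\chi|\le C|r|^{-1/2}$ in this region.

Put $\bar\Gamma=\rho+\bar\Pi$. Then $\dot\chi=\chi^2\dot{\bar\Gamma}$, so $\ddot\rho=\rho\chi^2(1+\dot{\bar\Gamma})$, and
\begin{equation}\label{cauchy}
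N^2\rho_N=\frac1{2\pi i}\int_{1/N-i\pi}^{1/N+i\pi}\rho\chi^2(1+\dot{\bar\Gamma})\,e^{Nr}dr .
\end{equation}
The coefficients of $1+\dot{\bar\Gamma}$ are bounded in absolute value by those of $(1+\rho+E)\chi$. Apply Parseval's identity to the squares of these two series. On the contour, this gives
\[
\|1+\dot{\bar\Gamma}\|_4\le C\|\chi\|_4\le CN^{1/4}.
\]
Now let $R$ be any large number. Since $|\rho\chi^2|\le C/|r|$, H\"older's inequality bounds the part of (\ref{cauchy}) with $|{\rm Im}\,r|>R/N$ by $CN^{1/2}R^{-1/4}$.

On the rest of the contour put $r=y/N$. By (\ref{hold}), the analytic functions $\sqrt N(1-\bar\Gamma)$ of $y$ are locally uniformly bounded in ${\rm Re}\,y>0$. By (\ref{real}) they converge to $\sqrt{2\lambda y}$ for real $y$. Vitali's theorem gives locally uniform convergence of these functions and their derivatives. Hence $N^{-3/2}\ddot\rho\to\rho_c(8\lambda)^{-1/2}y^{-3/2}$. Letting $N\to\infty$ and then $R\to\infty$,
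\[
N^{3/2}\rho_N\longrightarrow\frac{\rho_c}{\sqrt{8\lambda}}\,\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}y^{-3/2}e^y\,dy=\frac{\rho_c}{\sqrt{2\pi\lambda}} .
\]
Restoring the factors of $b$ completes the proof of Theorem \ref{main}.

\medskip
We turn to Theorem \ref{conv}. There is no small parameter now, and constants may depend on the model. The idea is that a walk and a branch attached to it are drawn from the same measure. Their overlap is therefore a square, which can be bounded below on every scale.

Assume $d_N=O(z_c^{-N}N^{-3/2})$. Then $\rho(z_c)<\infty$, and with (\ref{low}) we have $\chi\asymp r^{-1/2}$ for $r\le1$. Since $\chi$ is convex in $r$, we have $\dot\chi\ge[\chi(r)-\chi(Rr)]/(Rr)$. Choosing $R$ large gives $\dot\chi\ge c_0\chi^3$ for small $r$, with $c_0>0$.

Let $\mathbb E$ denote expectation for the probability measure $W(v)dv/\chi$. By (\ref{chiv}), $\dot\chi=\int_{|v|\ge1}W(v)\chi_v^2\,dv$. So
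\begin{equation}\label{len}
\mathbb E(|v|+1)=\frac1\chi\int W(v)\chi_v\,dv\ge\frac{\dot\chi}{\chi^2}\ge c_0\chi .
\end{equation}

Tile $S$ by unit cubes, and let $\Delta(x)$ be the cube containing $x$. For a small $\eta>0$, to be fixed below, define
\[
\mathcal A=\int W(v)\,\mu\Big(|\omega|\sum_{i<|v|,\ s_i\ge\eta}Y_i\ \sum_{j=1}^{|v|}\omega(\Delta(x_j))\Big)\,dv .
\]
The function $s\mapsto h_{sg}$ is concave on $[0,1]$, so $\tilde h_i\ge s_ih_{g_i}$. The sum over $i$ is therefore at most $\eta^{-1}\sum_i\tilde h_i\prod_{l<i}(1-\tilde h_l)\le\eta^{-1}$. Also $\mu(|\omega|\,\omega(\Delta))=C\dot\rho\le C\chi$, and $\int W(v)|v|\,dv\le\chi^2$. Hence
\begin{equation}\label{up}
\mathcal A\le C\eta^{-1}\chi^3 .
\end{equation}

For a lower bound, keep only the terms $j>i$, and integrate out the part of the walk after time $j$. Write $v$ for the part up to time $i$, and $s(u)$ for the first $s$-variable of a continuation $u$. Differentiating (\ref{walk}) with the help of (\ref{chiv}), we find
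\[
\mathcal A\ge\int W(v)\sum_\Delta F_v(\Delta)F'_v(\Delta)\,dv,
\]
where
\begin{align*}
F_v(\Delta)&=\int_{|u|\ge1}W(u|v)\,1(x_{vu}\in\Delta,\ s(u)\ge\eta)\,\chi_{vu}\,du,\\
F'_v(\Delta)&=\mu\big(|\omega|Y_{|v|}\,\omega(\Delta)\big)=\int_{|u|\ge1}W(u|v)\,1(x_{vu}\in\Delta)\sum_{l=1}^{|u|}\chi_{vu_l}\,du .
\end{align*}

Let $n$ be a power of $2$, and put $R_n=(1+\xi(n^{-2}))/\eta$. We omit any $n$ for which this is infinite. Call a continuation $u$ of $v$ with $n\le|u|<2n$ \emph{good} if
\begin{enumerate}
\item[(a)] $s(u)\ge\eta$;
\item[(b)] $\chi_{vu_l}\ge\eta\chi$ for at least $n/2$ values of $l\ge1$;
\item[(c)] $|x_{vu}-x_v|\le R_n$.
\end{enumerate}
Let $\zeta_{v,n}(\Delta)$ be the integral of $W(u|v)\chi_{vu}/\chi$ over the good $u$ ending in $\Delta$. Since $\chi_{vu}\le\chi$,
\[
F_v\ge\chi\sum_n\zeta_{v,n},\qquad F_v'\ge\tfrac12\eta\chi\sum_nn\,\zeta_{v,n}.
\]
Keep the diagonal terms of the product. Each $\zeta_{v,n}$ is supported on at most $CR_n^D$ cubes. Applying Cauchy-Schwarz first in $\Delta$ and then in $v$,
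\begin{equation}\label{down}
\mathcal A\ge c\eta\chi\sum_nnR_n^{-D}\mathcal N_n^2,\qquad \mathcal N_n=\int W(v)\zeta_{v,n}(S)\,dv .
\end{equation}

The number $\mathcal N_n$ is the $\mathbb E$-expectation of the number of pairs $i<j$ with $n\le j-i<2n$ for which the segment from $i$ to $j$ is good. By (\ref{len}), the expected number of all pairs with $n\le j-i<2n$ is at least $n(c_0\chi-2n)$. We bound the expected number that fail each condition.

For (a), cutting the walk on both sides of a step shows that the expected number of $i$ with $s_i<\eta$ is at most $\rho\eta\chi$. So at most $C\eta n\chi$ pairs fail, on average.

For (b), the expected number of $l$ with $\chi_{v_l}<\eta\chi$ is
\[
\frac1\chi\int W(v)\chi_v\,1(\chi_v<\eta\chi)\,dv\le\eta\chi .
\]
Each such $l$ lies in at most $2n^2$ segments, and a failing segment contains more than $n/2$ of them. So at most $4\eta n\chi$ pairs fail, on average.

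For (c), cutting the walk at $i$ and $j$ gives the bound $\chi R_n^{-2}\sum_{l<2n}\int|x|^2\tau_l$. Let $z_n=z_ce^{-1/n^2}$, and suppose $z\ge z_n$. Each $P_{ji}$ increases with $z$, so (\ref{pair}) gives $\tau_l(z)\le(\rho(z)/\rho(z_n))^l\,\tau_l(z_n)$. Moreover $\log(\rho(z)/\rho(z_n))\le\int_0^{1/n^2}\chi\,dr\le C/n$. Thus
\[
\sum_{l<2n}\int|x|^2\tau_l\le C\chi(z_n)\,\xi(n^{-2})^2\le Cn\,\xi(n^{-2})^2,
\]
and at most $C\eta^2n\chi$ pairs fail, on average.

Now fix $\eta$ small. For each $n$, we have shown that $\mathcal N_n\ge\frac12c_0n\chi$ once $r$ is small enough. Compare (\ref{up}) with any finite part of the sum in (\ref{down}), and let $r\to0$. This gives $\sum_nn^3R_n^{-D}\le C$, which is (\ref{sum}). If $\xi=O(r^{-1/4})$, the terms of (\ref{sum}) are at least $c\,2^{m(6-D)/2}$, which forces $D>6$.

For the last assertion of Theorem \ref{conv}, let $0<r\le1$ and $\alpha=r/2$. Let $\ell_i\ge0$ be the increase in $\mu(Y_i)$ when $z$ is replaced by $ze^\alpha$. We have
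\[
e^{\alpha+\ell}-1\ge\alpha+\ell+\tfrac12\ell^2\ge\tfrac12\alpha+(1+\sqrt\alpha)\ell .
\]
So (\ref{rec2}) gives
\[
\ell_i=\int W_{i+1}\big(e^{\alpha+\ell_{i+1}}-1\big)\ge\int W_{i+1}\big[\tfrac12\alpha+(1+\sqrt\alpha)\ell_{i+1}\big].
\]
Iterating, and using $\ell_0\le\alpha\chi(ze^\alpha)$, we obtain
\[
\sum_{n\ge1}(1+\sqrt\alpha)^{n-1}\int\tau_n\le2\chi(ze^\alpha).
\]
If $f$ has bounded support, then $|x|\le Cn$ on the support of $\tau_n$. Therefore $\xi^2\le Cr^{-1}\chi(ze^\alpha)/\chi(z)$, which is at most $C/r$ under our assumption on $d_N$. Then (\ref{sum}) forces $D>3$. This completes the proof.

\medskip
To summarize, the reduction (\ref{red}) now comes with sharp asymptotics for all continuum models in high dimensions. For weak repulsion it comes with the exact location of the upper critical dimension. Two questions remain open. We have not treated strong repulsion in the range $7\le D<D_0$, nor computed $D_0$. For $4\le D\le6$ we have shown that the two mean-field laws cannot both hold, but not that each of them fails.

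\end{document}
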